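# A short proof of the hydrodynamic limit of beta coalescents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miller and Pitters found the deterministic scaling limits of the number of blocks and of the block size spectrum of a beta coalescent that comes down from infinity. We give a short, self-contained proof. One supermartingale controls the number of blocks for all initial conditions, finite or infinite. The spectrum needs no further analysis of the dynamics, because its generating function is obtained by counting the blocks that meet an independent random subsample.

## 1. The theorem

Let $\Lambda$ be the beta$(a,b)$ distribution, with $0<a<1$ and $b>0$. The $\Lambda$-coalescent $\Pi$ of Pitman [9] and Sagitov [10] is an exchangeable process of partitions of $\mathbb N$, started from singletons. Its restriction to any finite set is a Markov chain in which, when there are $m$ blocks, any given $k\ge2$ of them merge at rate
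$$\lambda_{m,k}=\int_0^1p^{k-2}(1-p)^{m-k}\,\Lambda(dp).$$
This description is all we use about $\Pi$. Let $\Pi_n$ be its restriction to $[n]=\{1,\dots,n\}$. Let $N_n(t)$ and $N_\infty(t)$ be the numbers of blocks of $\Pi_n(t)$ and $\Pi(t)$.

Put
$$\theta=1-a,\qquad K=\frac{\Gamma(a+b)}{(2-a)\Gamma(b)},\qquad \kappa=\frac K\theta,$$
and, for $t\ge0$ and $y\in(0,\infty]$,
$$u(t,y)=(y^{-\theta}+Kt)^{-1/\theta},\qquad c(t)=u(t,1).$$
Then
$$\partial_tu=-\kappa u^{1+\theta},\qquad u(0,y)=y.\tag{1}$$
Since $y=\infty$ is allowed, we use the metric $\rho(p,q)=|\arctan p-\arctan q|$ on $[0,\infty]$. When the limit is bounded, uniform convergence in $\rho$ is ordinary uniform convergence.

Write $s^{\overline k}=s(s+1)\cdots(s+k-1)$. The partial Bell polynomial $B_{i,k}(z_\bullet)$ is the sum of $\prod_{S\in\pi}z_{|S|}$ over the partitions $\pi$ of $[i]$ into $k$ blocks. Equivalently,
$$\frac1{k!}\Big(\sum_{j\ge1}z_j\frac{x^j}{j!}\Big)^k=\sum_{i\ge k}B_{i,k}(z_\bullet)\frac{x^i}{i!}.\tag{2}$$

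**Theorem.** *Fix $T\in(0,\infty)$.*

**(A) Number of blocks.** *Suppose that $\ell_n\to\infty$, that $\tau_n\sim\ell_n^{-\theta}$, and that $m_n\in\mathbb N\cup\{\infty\}$ satisfies $m_n/\ell_n\to y\in(0,\infty]$. Then*
$$\sup_{0\le t\le T}\rho\big(\ell_n^{-1}N_{m_n}(t\tau_n),\,u(t,y)\big)\to0\quad\text{in probability.}$$

**(B) Block size spectrum.** *Let $\tau_n\sim n^{-\theta}$, and let $C_{n,i}(t)$ be $n^{-1}$ times the number of blocks of size $i$ in $\Pi_n(t\tau_n)$. Then*
$$\mathbb E\sup_{0\le t\le T}\sum_{i\ge1}|C_{n,i}(t)-c_i(t)|\to0,\tag{3}$$
*where the $c_i$ are defined by*
$$G(t,x):=c(t)-\big((1-x)^{a-1}+Kt\big)^{1/(a-1)}=\sum_{i\ge1}c_i(t)x^i,\qquad |x|<1.\tag{4}$$
*Explicitly,*
$$c_i(t)=\frac{c(t)^{2-a}}{i!}\sum_{k=1}^i\Big(\frac1{1-a}\Big)^{\overline k}\big(-c(t)^{1-a}\big)^{k-1}B_{i,k}\big((1-a)^{\overline\bullet}\big).\tag{5}$$
*These functions solve the coagulation equations*
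$$c_i'=\frac\kappa{i!}\sum_{k=1}^i(a-2)^{\overline k}\,c^{\,2-a-k}\,B_{i,k}(\bullet!\,c_\bullet),\qquad c_i(0)=\mathbf 1_{\{i=1\}}.\tag{6}$$

Locally uniform convergence implies Skorokhod convergence, so this contains the main results of Miller and Pitters [8]. All references to statements in [8] are to the arXiv version.

- Their Theorem 2 is (A) with $m_n=n$ and $\ell_n=n^{-\alpha}$, where $-1\le\alpha<0$. Here $y=1$ if $\alpha=-1$, and $y=\infty$ otherwise. When $y=\infty$, the state space must be read as $[0,\infty]$.
- Their Theorem 3 is (A) with $m_n=\infty$ and $\ell_n=n^{-\alpha}$, where $\alpha<0$. This restriction is necessary: for $\alpha\ge0$ the rescaled count is at least $1$, whereas $u(t,\infty)\to0$ as $t\to\infty$.
- Their Proposition 2, Theorem 4 and Corollary 2 give the limit of $(C_{n,1},\dots,C_{n,d},\sum_{i>d}C_{n,i})$ for fixed $d$. Part (B) gives the first $d$ coordinates. By (A), the last coordinate then converges to $c-c_1-\dots-c_d$.

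## 2. Previous work and what is new

For Kingman's coalescent, the limit is Smoluchowski's solution of the coagulation equation with constant kernel; see [2].

For beta coalescents, the theorem is due to Miller and Pitters [8]. They compute the limit of the generator of the $(d+1)$-dimensional truncated spectrum, using multivariate identities for rising factorials. They then apply convergence and well-posedness theorems for martingale problems. Finally, they solve the limiting system through a differential equation for its generating function. Alberti, Boenkost and Cordero [1] later proved a law of large numbers and a fluctuation theorem for the spectrum of a related random graph model. They also compute the limiting drift of the truncated spectrum.

The case $m_n=\infty$ of (A) is older. Bertoin and Le Gall [5] and Berestycki, Berestycki and Schweinsberg [4] obtained the small-time asymptotics of $N_\infty$ and of the block frequencies, in studies based on continuous-state branching processes. Berestycki, Berestycki and Limic [3] found the almost sure asymptotics of $N_\infty$ for every $\Lambda$-coalescent that comes down from infinity. Their proof uses an approximate martingale for $\log N_\infty$, logarithmic moments of binomial variables, a truncation of $\Lambda$ and a comparison lemma. Limic and Talarczyk [7] studied the ratio of $N_\infty$ to its deterministic approximation through a Poisson integral equation.

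What is new here is the proof, which makes two simplifications.

1. **Part (B) is deduced from part (A) by subsampling.** We never write down a transition rate of the spectrum. The function (4) appears directly, with no equation to solve. The identity used is familiar from occupancy problems (compare [6]), but I am not aware of an earlier use of it for this theorem.
2. **Part (A) follows from one supermartingale for a finite Markov chain.** The idea that the drift pushes the block count towards its deterministic approximation comes from [3], and the use of the ratio from [7]. We apply it to the squared distance of the ratio from a small interval around $1$. This allows a direct comparison with the explicit function $u$, without truncation, stopping or a comparison lemma.

The only tools from the theory of processes are Dynkin's formula for a finite chain and the maximal inequality for nonnegative supermartingales. No result from [1]–[8] is used. The proof also gives convergence of the whole spectrum in $\ell^1$, and it applies beyond beta measures (Section 5).

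## 3. Proof of (A)

### Step 1. Two facts about the rates

For finite $n$, the chain $N_n$ jumps from $m$ to $m-k+1$ at rate $q_{m,k}=\binom mk\lambda_{m,k}$. Let $L$ be its generator. The mean of the binomial distribution gives
$$\gamma_m:=\sum_{k=2}^m(k-1)q_{m,k}=\int_0^1\frac{mp-1+(1-p)^m}{p^2}\,\Lambda(dp).$$
Hence
$$\gamma_{m+2}-2\gamma_{m+1}+\gamma_m=\int_0^1(1-p)^m\Lambda(dp)=\frac{\Gamma(a+b)\,\Gamma(b+m)}{\Gamma(b)\,\Gamma(a+b+m)}\sim(1+\theta)K\,m^{\theta-1}.$$
Summing twice gives
$$\gamma_m\sim\kappa m^{1+\theta}.\tag{7}$$
The second factorial moment of the binomial distribution gives
$$\sum_{k=2}^m(k-1)^2q_{m,k}\le\sum_{k=2}^mk(k-1)q_{m,k}=m(m-1)\le m^2.\tag{8}$$

### Step 2. A supermartingale

For $n\in\mathbb N\cup\{\infty\}$ put $R_n(t)=N_n(t)/u(t,n)$, with $R_\infty(0)=1$.

**Lemma.** *For every $\varepsilon\in(0,1)$ there is $W<\infty$ such that, for all $n\in\mathbb N\cup\{\infty\}$ and $T>0$ with $u(T,n)>W$,*
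$$\mathbb P\Big(\sup_{t\le T}|R_n(t)-1|>2\varepsilon\Big)\le\frac{e^{5T}-1}{\varepsilon^2},\qquad \mathbb E|R_n(T)-1|\le\varepsilon+\sqrt{e^{5T}-1}.\tag{9}$$

*Proof.* Define $s_m\ge0$ by $\gamma_m=\kappa m s_m^\theta$. By (7), $s_m\sim m$. Choose $M$ such that
$$\frac m{1+\varepsilon}\le s_m\le\frac m{1-\varepsilon}\qquad(m>M),$$
and put $W=\max(M,s_1,\dots,s_M)$. For all $w>W$ and $m\ge1$,
$$m>(1+\varepsilon)w\ \Rightarrow\ s_m>w,\qquad\quad m<(1-\varepsilon)w\ \Rightarrow\ s_m<w.\tag{10}$$
For $m>M$ this follows from the choice of $M$. For $m\le M$ it holds because both $m$ and $s_m$ are smaller than $w$.

Let $\varphi(r)$ be the squared distance from $r$ to $[1-\varepsilon,1+\varepsilon]$. Its derivative is $2$-Lipschitz, so
$$\varphi(r-\delta)-\varphi(r)\le-\delta\varphi'(r)+\delta^2.\tag{11}$$

Suppose first that $n$ is finite. For $t\le T$ write $w=u(t,n)>W$, $r=m/w$ and $F(t,m)=\varphi(r)$. By (1),
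$$\partial_tF=\kappa r\varphi'(r)\,w^\theta.$$
By (11) with $\delta=(k-1)/w$, and by (8),
$$LF\le-\varphi'(r)\frac{\gamma_m}w+\frac{m^2}{w^2}=-\kappa r\varphi'(r)\,s_m^\theta+r^2.$$
Now $\varphi'$ is positive above $1+\varepsilon$, negative below $1-\varepsilon$, and zero in between. So (10) gives $\varphi'(r)(w^\theta-s_m^\theta)\le0$. Since $r\le2+\sqrt F$, we obtain
$$(\partial_t+L)F\le r^2\le5(1+F).$$

By Dynkin's formula,
$$Y_t=e^{5(T-t)}\big(1+\varphi(R_n(t))\big)-1,\qquad0\le t\le T,$$
is therefore a supermartingale. It satisfies $Y_t\ge\varphi(R_n(t))\ge0$ and $Y_0=e^{5T}-1$. In particular,
$$|R_n(t)-1|\le\varepsilon+\sqrt{Y_t}.$$
The two bounds in (9) now follow from the maximal inequality $\mathbb P(\sup_tY_t>\varepsilon^2)\le Y_0/\varepsilon^2$ and from $\mathbb E\sqrt{Y_T}\le\sqrt{Y_0}$.

Finally, suppose $u(T,\infty)>W$. As $n\to\infty$, we have $N_n(t)\uparrow N_\infty(t)$ and $u(t,n)\uparrow u(t,\infty)$. Thus $u(T,n)>W$ for large $n$, and $R_n(t)\to R_\infty(t)$ in $[0,\infty]$ for every $t$. If $|R_\infty(t)-1|>2\varepsilon$ for some $t\le T$, the same holds for $R_n$ for all large $n$. Fatou's lemma therefore extends both bounds to $n=\infty$. ∎

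### Step 3. Rescaling

By the formula for $u$,
$$\ell_n^{-1}N_{m_n}(t\tau_n)=R_{m_n}(t\tau_n)\cdot u\big(t\tau_n\ell_n^\theta,\ m_n/\ell_n\big).\tag{12}$$
Since $T\tau_n\to0$ and $u(T\tau_n,m_n)\to\infty$, the Lemma shows that the first factor tends to $1$ in probability, uniformly for $t\le T$. The second factor tends to $u(t,y)$ uniformly in $\rho$, because $u:[0,\infty)\times(0,\infty]\to[0,\infty]$ is jointly continuous. As $\rho(rp,p)\le|\log r|$ for $r>0$ and $p\in[0,\infty]$, part (A) follows. ∎

## 4. Proof of (B)

### Step 4. Subsampling

Fix $x\in(0,1)$. Form a random set $A\subseteq\mathbb N$, independent of $\Pi$, by keeping each integer independently with probability $1-x$. Let $Z_n(t)$ be the number of blocks of $\Pi_n(t)$ that meet $A$. A block of size $i$ misses $A$ with probability $x^i$, so
$$G_n(t,x):=\sum_{i\ge1}C_{n,i}(t)x^i=\frac{N_n(t\tau_n)}n-\mathbb E\Big[\frac{Z_n(t\tau_n)}n\,\Big|\,\Pi\Big].\tag{13}$$

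On the other hand, $Z_n$ counts the blocks of the restriction of $\Pi$ to $A\cap[n]$. Given $A$, it is therefore distributed as the process $N_{m_n}$, with $m_n=|A\cap[n]|$. By the law of large numbers, $m_n/n\to1-x$ almost surely. Apply (A) conditionally on $A$, with $\ell_n=n$. Since $Z_n/n$ and $u(t,1-x)$ lie in $[0,1]$, bounded convergence gives
$$\mathbb E\sup_{t\le T}\Big|\frac{Z_n(t\tau_n)}n-u(t,1-x)\Big|\to0.$$
Likewise, (A) with $m_n=n$ gives
$$\mathbb E\sup_{t\le T}\Big|\frac{N_n(t\tau_n)}n-c(t)\Big|\to0.$$
Conditional expectation does not increase the norm $\mathbb E\sup_t|\cdot|$, and $G(t,x)=c(t)-u(t,1-x)$. Hence (13) yields
$$\Delta_n(x):=\mathbb E\sup_{t\le T}|G_n(t,x)-G(t,x)|\to0\qquad(0<x<1).\tag{14}$$

### Step 5. Passing to coefficients

For complex $|x|<1$, the principal value of $(1-x)^{-\theta}$ has positive real part. Adding $Kt\ge0$ keeps the real part positive and does not decrease the modulus. So $u(t,1-x)$ is analytic in the unit disc, with modulus at most $|1-x|\le2$. Since $G(t,0)=0$, the expansion (4) exists, and Cauchy's estimate gives $|c_i(t)|\le2$. Thus
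$$e_{n,i}:=\mathbb E\sup_{t\le T}|C_{n,i}(t)-c_i(t)|\le3.$$
Isolating the $i$th term of the series $G_n-G$ gives, for $0<x<1$,
$$x^ie_{n,i}\le\Delta_n(x)+\sum_{j<i}e_{n,j}+\frac{3x^{i+1}}{1-x}.$$
If $e_{n,j}\to0$ for all $j<i$, then (14) gives $\limsup_ne_{n,i}\le3x/(1-x)$, and we may let $x\downarrow0$. By induction, $e_{n,i}\to0$ for every $i$.

Since $C_{n,i}\ge0$ and $\sum_iiC_{n,i}=1$, the limits satisfy $c_i\ge0$ and $\sum_iic_i\le1$. For each of the two sequences, the terms with $i>d$ therefore sum to at most $1/d$. So the left side of (3) is at most $\sum_{i\le d}e_{n,i}+2/d$. Letting $n\to\infty$ and then $d\to\infty$ proves (3).

### Step 6. The formulas

Put
$$h(x)=(1-x)^{-\theta}-1=\sum_{j\ge1}\theta^{\overline j}\frac{x^j}{j!}.$$
Since $1+Kt=c^{-\theta}$, the binomial series gives, for small $x$,
$$G=c-c\,(1+c^\theta h)^{-1/\theta}=c^{1+\theta}\sum_{k\ge1}(1/\theta)^{\overline k}(-c^\theta)^{k-1}\frac{h^k}{k!}.$$
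Taking the coefficient of $x^i$ by (2) gives (5).

Similarly, $G(0,x)=x$, and (1) gives, for small $x$,
$$\partial_tG=\kappa\big((c-G)^{2-a}-c^{2-a}\big)=\kappa\sum_{k\ge1}(a-2)^{\overline k}c^{\,2-a-k}\frac{G^k}{k!}.$$
Taking the coefficient of $x^i$ by (2) gives (6). This completes the proof of the Theorem. ∎

## 5. Complements

Nothing in this section is needed for the proof above.

**Other measures.** The beta density was used only to prove (7). The Theorem therefore holds for every probability measure $\Lambda$ on $[0,1]$ with $\gamma_m\sim\kappa m^{1+\theta}$ for some $\kappa>0$ and $\theta\in(0,1]$, on setting $a=1-\theta$ and $K=\theta\kappa$. This includes Kingman's coalescent, for which $\gamma_m=\binom m2$.

**Self-similarity.** Miller and Pitters remark that $c-G$ solves the same differential equation as $c$. Identity (13) explains why: $c-G$ is the limiting block count of the same coalescent, started from a fraction $1-x$ of the sample.

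**Means.** Theorem 1 of [8] concerns the expected number of blocks. In the setting of (A), the second bound in (9) and identity (12) give
$$\ell_n^{-1}\,\mathbb EN_{m_n}(t\tau_n)\to u(t,y)\qquad(t>0).$$

For beta coalescents with $a>1$, dominated convergence in the integral for $\gamma_m$ gives
$$\frac{\gamma_m}m\to\mu:=\int_0^1p^{-1}\Lambda(dp)=\frac{a+b-1}{a-1}.$$
Hence $\max_{m\le n}|\gamma_m-\mu m|=o(n)$. The function $f_n(t)=\mathbb EN_n(t)/n$ satisfies $f_n(0)=1$ and
$$f_n'(t)=-n^{-1}\mathbb E\gamma_{N_n(t)}=-\mu f_n(t)+o(1),$$
uniformly in $t$. So $f_n(t)\to e^{-\mu t}$. The numerator $a+b$ printed in the arXiv version of [8] should thus read $a+b-1$.

**Finite blocks of the unrestricted coalescent.** Theorem 5 of the arXiv version of [8] states a nonzero limit for the rescaled number of blocks of size $i$ in $\Pi$ itself. That statement needs correction, because this number is zero at all positive times.

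Indeed, (9) shows that $N_\infty(t)$ is almost surely finite for small $t>0$, and hence for all $t>0$. The union $U$ of the finite blocks of $\Pi(t)$ is then finite, so $\mathbb P(j\in U)\to0$ as $j\to\infty$. By exchangeability this probability does not depend on $j$, so $U$ is almost surely empty. Since blocks only grow, this holds for all $t>0$ simultaneously. The calculation in [8] also gives zero once the limit of $(1+KtM^{1-a})^{-m}$ as $M\to\infty$, in its last display, is corrected from $1$ to $0$.

## References

1. F. Alberti, F. Boenkost and F. Cordero, *On the block size spectrum of a class of exchangeable dynamic random graphs*, arXiv:2406.08972 (2024).
2. D. J. Aldous, *Deterministic and stochastic models for coalescence (aggregation and coagulation): a review of the mean-field theory for probabilists*, Bernoulli **5** (1999), 3–48.
3. J. Berestycki, N. Berestycki and V. Limic, *The Λ-coalescent speed of coming down from infinity*, Ann. Probab. **38** (2010), 207–233.
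4. J. Berestycki, N. Berestycki and J. Schweinsberg, *Small-time behavior of beta coalescents*, Ann. Inst. Henri Poincaré Probab. Stat. **44** (2008), 214–238.
5. J. Bertoin and J.-F. Le Gall, *Stochastic flows associated to coalescent processes III: Limit theorems*, Illinois J. Math. **50** (2006), 147–181.
6. A. Gnedin, B. Hansen and J. Pitman, *Notes on the occupancy problem with infinitely many boxes: general asymptotics and power laws*, Probab. Surv. **4** (2007), 146–171.
7. V. Limic and A. Talarczyk, *Second-order asymptotics for the block counting process in a class of regularly varying Λ-coalescents*, Ann. Probab. **43** (2015), 1419–1455.
8. L. Miller and H. H. Pitters, *Small-time behaviour and hydrodynamic limit of beta coalescents*, arXiv:1611.06280. Journal version: *Large-scale behaviour and hydrodynamic limit of beta coalescents*, Ann. Appl. Probab. **33** (2023), 1–27.
9. J. Pitman, *Coalescents with multiple collisions*, Ann. Probab. **27** (1999), 1870–1902.
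10. S. Sagitov, *The general coalescent with asynchronous mergers of ancestral lines*, J. Appl. Probab. **36** (1999), 1116–1125.
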